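\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newcommand{\Ia}{\mathscr{I}_{\alpha}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}^{(\alpha)}}
\newcommand{\Mp}{\hat{\mathbb{M}}^{(\alpha)}_{+}}
\newcommand{\Lt}{\tilde{\mathbb{L}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{Reverse Projection for Relative $\alpha$-Entropy:\\
A Short Proof of the Projection Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumar and Sundaresan showed that a reverse projection for relative
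$\alpha$-entropy on a power-law family can be found as a forward projection on
a linear family. A short, self-contained proof of their theorem is given,
including the cases where the projection lies on the boundary of the family or
in its extension. One sum of powers is minimized over a compactified affine
space, and the minimizer yields both projections, for $\alpha<1$ and
$\alpha>1$ alike. The only analytic tools are compactness, one differentiation,
and H\"older's inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns two minimization problems for the relative
$\alpha$-entropy $\Ia$ on a finite alphabet, defined in (\ref{eq:Ia}) below:
\[
  \min_{S\in\M}\Ia(\hat P,S)
  \qquad\text{and}\qquad
  \min_{P\in\Lt}\Ia(P,R).
\]
The first is the \emph{reverse} projection of a probability measure $\hat P$ on
an $\alpha$-power-law family $\M$ through $R$. The second is the \emph{forward}
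projection of $R$ on an associated linear family $\Lt$ through $\hat P$. The
main result of Kumar and Sundaresan \cite[Ths.~18 and 21]{KS2} says that they
have the same solution, provided that $\M$ is enlarged when necessary. Its
closure suffices for $\alpha<1$, while a further extension may be needed for
$\alpha>1$.

We shall prove this result in full, without using any earlier theorem on
projections. Section~\ref{sec:motivations} recalls the origin of the problem
and the earlier proofs. Section~\ref{sec:setting} gives the definitions and
says what is simplified. Section~\ref{sec:potential} expresses $\Ia$ through a
potential function. Section~\ref{sec:orth} deduces the projection theorem,
which is Theorem~\ref{thm:main}, and Section~\ref{sec:epilogue} closes with
some remarks.

\section{Motivations}
\label{sec:motivations}

When $\alpha>1$ and $\hat P$ is an empirical measure, the reverse projection is
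a robust substitute for the maximum likelihood estimate. When $\alpha<1$, it
selects the best model for compressing a source under a cumulant criterion on
the code lengths. Both applications are explained in \cite[Sec.~II]{KS2}.

The proof in \cite{KS2} follows the plan used by Csisz\'ar and Shields
\cite[Sec.~3]{CS} for relative entropy. One first develops the theory of the
forward projection, then finds its form, and then reaches the boundary of the
parametric family by perturbing the linear family. Kumar and Sason \cite{KSa}
follow this plan for the R\'enyi divergence, whose projections correspond to
those of $\Ia$ (see Karthik and Sundaresan \cite{KaS}). Gayen and Kumar
\cite{GK} follow it for the density power divergence.

The closest precedent for our argument is due to Della Pietra, Della Pietra,
and Lafferty, for relative entropy \cite{DDL1} and for Bregman distances of
Legendre type \cite{DDL2}. They minimize over the closure of the parametric
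family, differentiate to place the minimizer in the linear family, and read off
both projections from a Pythagorean identity. We borrow this order of steps. It
does not apply as it stands when $\alpha>1$, because $\cl(\M)$ can miss $\Lt$
altogether \cite[Ex.~3]{KS2}. We therefore minimize over a larger set, whose
points record the negative values that the power law truncates.

Other ingredients also have precedents. Our potential is, up to signs and
scaling, the convex conjugate of a power functional; Csisz\'ar and
Mat\'u\v{s} \cite{CM} develop the general duality theory of such functionals.
The potential and its derivative appear, at strictly positive points, in the
proof of \cite[Th.~21(c)(i)]{KS2}, where they serve to show nonexistence.
Minimizers at infinity are studied systematically by Dud\'ik, Schapire, and
Telgarsky \cite{DST}. Dymetman \cite{Dym} derives the Pythagorean theorem for
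exponential families from a single identity.

\section{The Setting and Contributions}
\label{sec:setting}

Let $\X$ be a finite set, let $\alpha>0$ with $\alpha\neq1$, and put
$\beta:=\alpha/(\alpha-1)$. Then $\beta-1=1/(\alpha-1)$, with $\beta<0$ if
$\alpha<1$ and $\beta>1$ if $\alpha>1$. Operations and inequalities on
functions are pointwise. We write
\[
  u_+:=\max\{u,0\},\qquad u_-:=\max\{-u,0\},\qquad
  \av{P}{u}:=\sum_{x\in\Supp(P)}P(x)u(x).
\]
Powers are extended continuously to $[0,\infty]$, so that $0^c=\infty$ and
$\infty^c=0$ for $c<0$.

\begin{definition}[Relative $\alpha$-entropy and its projections]
For probability measures $P$ and $S$ on $\X$, let
\begin{equation}
\label{eq:Ia}
  \Ia(P,S):=\log\sum_x S(x)^{\alpha}-\beta\log\av{P}{S^{\alpha-1}}
  -H_\alpha(P),
\end{equation}
where $H_\alpha(P)=\frac{1}{1-\alpha}\log\sum_xP(x)^\alpha$. A \emph{forward
projection} of $S$ on a set $\mathbb{E}$ is a minimizer of $\Ia(\cdot,S)$ over
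$\mathbb{E}$, and a \emph{reverse projection} of $P$ on $\mathbb{E}$ is a
minimizer of $\Ia(P,\cdot)$ over $\mathbb{E}$. In both cases the minimum is
required to be finite.
\end{definition}

The right-hand side of (\ref{eq:Ia}) is continuous in $S$ as an extended real
function, and is unchanged when $S$ is multiplied by a positive constant. Also,
\begin{equation}
\label{eq:positive}
  \Ia(P,S)\ge0,\quad\text{with equality if and only if }P=S.
\end{equation}
For $\alpha>1$, this is H\"older's inequality for $P\cdot S^{\alpha-1}$ with
exponents $\alpha$ and $\beta$. For $\alpha<1$, the value is $+\infty$ unless
$P\ll S$, and then (\ref{eq:positive}) is H\"older's inequality on $\Supp(S)$
for $P^\alpha=(PS^{\alpha-1})^{\alpha}(S^{\alpha})^{1-\alpha}$ with exponents
$1/\alpha$ and $1/(1-\alpha)$.

Fix functions $f_1,\dots,f_k\colon\X\to\R$ and a probability measure $R$ with
full support. Write $r:=R^{\alpha-1}$.

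\begin{definition}[Linear and $\alpha$-power-law families]
The linear family $\mathbb{L}$ consists of the probability measures $P$ with
$\av{P}{f_i}=0$ for all $i$. The $\alpha$-power-law family $\M$ consists of the
probability measures proportional to
\[
  \Big[r+(1-\alpha)\sum_{i=1}^k\theta_if_i\Big]^{1/(\alpha-1)},
\]
where $\theta\in\R^k$ is such that the bracket is strictly positive on $\X$.
\end{definition}

As in \cite[Ths.~18 and 21]{KS2}, we assume throughout that $\mathbb{L}$ is
nonempty. Given any probability measure $\hat P$ on $\X$, set
\begin{equation}
\label{eq:tilde}
  \tilde f_i:=f_i-\frac{\av{\hat P}{f_i}}{\av{\hat P}{r}}\,r,
  \qquad
  u_\theta:=r+(1-\alpha)\sum_{i=1}^k\theta_i\tilde f_i .
\end{equation}
Let $\Lt$ be the linear family of $\tilde f_1,\dots,\tilde f_k$. It contains
$\hat P$. The following is the extension $\Mp(R,\tilde f_1,\dots,\tilde f_k)$
of \cite[Defn.~19]{KS2}.

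\begin{definition}[Extended family]
\label{def:ext}
Let $\alpha>1$, and let $P_\theta$ be the probability measure proportional to
$(u_\theta)_+^{1/(\alpha-1)}$. Let $\theta^*$ be such that $P_{\theta^*}$ is
the forward projection of $R$ on $\Lt$. Then $\Mp$ is the set of those
$P_\theta$ for which $\Supp(P_{\theta^*})\subseteq\Supp(P_\theta)$ and
\begin{equation}
\label{eq:ext}
  \sum_{i=1}^k\theta_i\tilde f_i(x)\le\sum_{i=1}^k\theta_i^*\tilde f_i(x)
  \quad\forall x\notin\Supp(P_\theta).
\end{equation}
\end{definition}

The existence of $\theta^*$ is part of what we prove. It need not be unique,
and our results hold for every choice.

\subsection{What is simplified}

The proof in \cite{KS2} takes from the companion paper
\cite[Ths.~8, 10, 11, Props.~14, 15]{KS1} the uniqueness of the forward
projection, its Pythagorean property, its support, and a criterion for
recognizing it. We need none of these. The remaining steps of that proof are
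replaced as follows.
\begin{itemize}
\item The form of the projection is obtained there from orthogonal complements
and a sequence of perturbed linear families when $\alpha<1$
\cite[Ths.~12 and 16]{KS2}, and from Lagrange multipliers with complementary
slackness when $\alpha>1$ \cite[Th.~14]{KS2}. Here the candidate has this form
by construction, and one derivative, (\ref{eq:derivative}), places it in $\Lt$.
\item Orthogonality is obtained there by changing the reference measure, with a
case analysis on supports when $\alpha>1$
\cite[Cor.~17, Th.~20, Prop.~22]{KS2}. Here it is one subtraction,
(\ref{eq:defect}), valid for both ranges of $\alpha$.
\end{itemize}

\section{A potential for the $\alpha$-power-law family}
\label{sec:potential}

Let $\F$ be the span of $\tilde f_1,\dots,\tilde f_k$, and let
$\U:=r+\F=\{u_\theta\colon\theta\in\R^k\}$. Let $\bar{\U}$ be the closure of
$\U$ in the cube $[-\infty,\infty]^{\X}$. It is compact, and it is invariant
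under translation by elements of $\F$. The \emph{potential}
\[
  \Phi(u):=\sum_x u_+(x)^{\beta}
\]
is a continuous map from $\bar{\U}$ to $[0,\infty]$. Let
$\D:=\{u\in\bar{\U}\colon\Phi(u)<\infty\}$. Explicitly, $u\in\bar{\U}$ belongs
to $\D$ if and only if
\begin{equation}
\label{eq:D}
  0<u\le\infty\quad(\text{when }\alpha<1),\qquad
  -\infty\le u<\infty\quad(\text{when }\alpha>1).
\end{equation}
For $u\in\D$, put
\[
  Z(u):=\sum_x u_+(x)^{\beta-1},\qquad S_u:=u_+^{\beta-1}/Z(u).
\]
By (\ref{eq:D}), $Z(u)$ is finite, and an infinite coordinate of $u$
contributes zero to both $\Phi(u)$ and $Z(u)$.

\begin{lemma}
\label{lem:potential}
Let $u\in\D$. Then $Z(u)>0$, and the following hold.
\begin{itemize}
\item[(a)] For every $P\in\Lt$,
\begin{equation}
\label{eq:formula}
  \Ia(P,S_u)=\log\Phi(u)-\beta\log\av{P}{r+u_-}-H_\alpha(P),
\end{equation}
and all the terms are finite.
\item[(b)] For every $i$,
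\begin{equation}
\label{eq:derivative}
  \frac{d}{dt}\Phi(u+t\tilde f_i)\Big|_{t=0}=\beta Z(u)\av{S_u}{\tilde f_i}.
\end{equation}
In particular, $S_u\in\Lt$ if $u$ is a local minimizer of $\Phi$ along each
direction $\tilde f_i$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) The map $\av{P}{\cdot}$ has the constant value $\av{P}{r}$ on $\U$. The
infinite coordinates of $u$ all have the same sign, so we may pass to the limit
and get
\[
  \av{P}{u}=\av{P}{r}\in(0,\infty).
\]
Hence $u$ is finite on $\Supp(P)$ and positive somewhere on it. The choice
$P=\hat P$ shows that $Z(u)>0$ and $\Phi(u)>0$. Now substitute the unnormalized
measure $u_+^{\beta-1}$ for $S$ in (\ref{eq:Ia}). Its powers of order $\alpha$
and $\alpha-1$ are $u_+^\beta$ and $u_+$, and
$\av{P}{u_+}=\av{P}{u}+\av{P}{u_-}=\av{P}{r+u_-}$.

(b) The infinite coordinates do not move with $t$, and contribute zero to both
sides. At the finite values allowed by (\ref{eq:D}), the function
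$a\mapsto a_+^\beta$ is differentiable with derivative $\beta a_+^{\beta-1}$.
\end{IEEEproof}

We next locate $\M$ among the measures $S_u$. This step is taken from the proof
of \cite[Th.~18]{KS2}.

\begin{lemma}
\label{lem:family}
$\M=\{S_u\colon u\in\U,\ u>0\}$.
\end{lemma}

\begin{IEEEproof}
Suppose that $S$ has full support and $S^{\alpha-1}=cr+\sum_ic_if_i$. Averaging
with respect to a member of $\mathbb{L}$ gives $c>0$, and so $S\in\M$. Thus
$\M$ is the set of probability measures $S>0$ with $S^{\alpha-1}$ in the span
of $r,f_1,\dots,f_k$. The same argument, with $\hat P\in\Lt$, describes the
right-hand side through the span of $r,\tilde f_1,\dots,\tilde f_k$. These
spans are equal.
\end{IEEEproof}

\section{Orthogonality and the projection theorem}
\label{sec:orth}

Formula (\ref{eq:formula}) separates $P$ from $u$, except for the term $u_-$.
This gives a Pythagorean inequality at once.

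\begin{lemma}
\label{lem:pyth}
Let $v\in\D$ be such that $Q:=S_v$ belongs to $\Lt$. Then
\begin{equation}
\label{eq:pyth}
  \Ia(P,S)\ge\Ia(P,Q)+\Ia(Q,S)\quad\forall P\in\Lt
\end{equation}
holds for every $S=S_u$ with $u\in\D$ and $u_-\le v_-$, and also for every
$S\in\cl(\M)$.
\end{lemma}

\begin{IEEEproof}
On $\Supp(Q)$ we have $v_-=0$, and hence $u_-=0$. Applying (\ref{eq:formula})
four times, we obtain
\begin{equation}
\label{eq:defect}
  \Ia(P,S_u)-\Ia(P,S_v)-\Ia(Q,S_u)+\Ia(Q,S_v)
  =\beta\log\frac{\av{P}{r+v_-}}{\av{P}{r+u_-}}.
\end{equation}
The right-hand side is zero if $\alpha<1$, by (\ref{eq:D}), and nonnegative if
$\alpha>1$. Since $\Ia(Q,S_v)=0$, this proves (\ref{eq:pyth}) for $S=S_u$. By
Lemma~\ref{lem:family}, each member of $\M$ is of this kind, with $u_-=0$.
Continuity in $S$ extends (\ref{eq:pyth}) to $\cl(\M)$.
\end{IEEEproof}

We can now prove the projection theorem. For $\alpha<1$, parts (a)--(c) are
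\cite[Th.~18]{KS2}. For $\alpha>1$, parts (a), (b), and (d) are
\cite[Th.~21]{KS2}.

\begin{theorem}[Kumar and Sundaresan]
\label{thm:main}
Let $\alpha>0$, $\alpha\ne1$. Let $R$ have full support, let $\mathbb{L}$ be
nonempty, and let $\hat P$ be any probability measure on $\X$. Then $R$ has a
unique forward projection $Q$ on $\Lt$, and the following hold.
\begin{itemize}
\item[(a)] $\hat P$ has a reverse projection on $\M$ if and only if $Q\in\M$.
It is then unique and equals $Q$.
\item[(b)] If $Q\in\cl(\M)$, then $Q$ is the unique reverse projection of
$\hat P$ on $\cl(\M)$.
\item[(c)] Let $\alpha<1$. Then $Q\in\cl(\M)$. Moreover, $Q\in\M$ if and only
if $\Supp(Q)=\X$.
\item[(d)] Let $\alpha>1$. Then $Q=P_{\theta^*}$ for some $\theta^*\in\R^k$.
For every such $\theta^*$, the family $\Mp$ contains $\M$, and $Q$ is the
unique reverse projection of $\hat P$ on $\Mp$.
\end{itemize}
\end{theorem}

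\begin{IEEEproof}
Let $v$ minimize $\Phi$ over the compact set $\bar{\U}$. Then $v\in\D$, because
$\Phi(v)\le\Phi(r)<\infty$. Since $v+t\tilde f_i\in\bar{\U}$ for all real $t$,
Lemma~\ref{lem:potential}(b) gives $Q:=S_v\in\Lt$. Thus Lemma~\ref{lem:pyth}
applies. Both $\Ia(Q,R)$ and $\Ia(\hat P,Q)$ are finite by
Lemma~\ref{lem:potential}(a).

Taking $S=R=S_r$ in (\ref{eq:pyth}) and using (\ref{eq:positive}), we see that
$Q$ is the unique forward projection of $R$ on $\Lt$. Taking $P=\hat P$
instead, we get
\begin{equation}
\label{eq:strict}
  \Ia(\hat P,S)>\Ia(\hat P,Q)\quad
  \text{for every $S\ne Q$ that satisfies (\ref{eq:pyth}).}
\end{equation}
This proves (b), and it proves (a) when $Q\in\M$.

(a) Conversely, let $S_u$, with $u\in\U$ and $u>0$, be a reverse projection of
$\hat P$ on $\M$. The positive elements of $\U$ form an open subset of $\U$, on
which $w\mapsto\Ia(\hat P,S_w)$ is $\log\Phi(w)$ plus a constant, by
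(\ref{eq:formula}). So $u$ is a local minimizer of $\Phi$ on $\U$, and
$S_u\in\Lt$ by Lemma~\ref{lem:potential}(b). With $P=S=S_u$, inequality
(\ref{eq:pyth}) reads $0\ge\Ia(S_u,Q)+\Ia(Q,S_u)$. Hence $Q=S_u\in\M$.

For the last two parts, choose $u_n\in\U$ with $u_n\to v$.

(c) Here $v>0$, so $u_n>0$ for large $n$. Then $S_{u_n}\in\M$ and
$S_{u_n}\to Q$. If $Q$ has full support, then $v$ has no infinite coordinate.
As $\U$ is closed in $\R^{\X}$, we get $v\in\U$ and $Q\in\M$. Conversely, all
members of $\M$ have full support.

(d) Let $A$ be the set on which $v$ is finite, so that $v=-\infty$ off $A$. Let
$T$ be a linear right inverse of the restriction map $\F\to\F|_A$. The vectors
$(v-u_n)|_A=\lim_m(u_m-u_n)|_A$ lie in the subspace $\F|_A$ and tend to zero.
Therefore
\[
  w_n:=u_n+T\big((v-u_n)|_A\big)\in\U
\]
equals $v$ on $A$ and tends to $-\infty$ off $A$. For large $n$ we have
$(w_n)_+=v_+$, and so $Q=S_{w_n}$ is of the form $P_{\theta^*}$.

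Now fix any $\theta^*$ with $P_{\theta^*}=Q$. The conditions of
Definition~\ref{def:ext} hold trivially when $\theta=\theta^*$ or $u_\theta>0$.
So $\Mp$ contains $Q$ and, by Lemma~\ref{lem:family}, all of $\M$. Since
$1-\alpha<0$, condition (\ref{eq:ext}) says that $u_\theta\ge u_{\theta^*}$
wherever $u_\theta\le0$. It follows that $(u_\theta)_-\le(u_{\theta^*})_-$. By
Lemma~\ref{lem:pyth}, with $u_{\theta^*}$ in place of $v$, every member of
$\Mp$ satisfies (\ref{eq:pyth}), and (\ref{eq:strict}) completes the proof.
\end{IEEEproof}

The orthogonality theorems \cite[Ths.~16 and 20]{KS2} follow too. They are
obtained from parts (c) and (d) above and the next corollary on choosing
$\hat P\in\mathbb{L}$, for which $\tilde f_i=f_i$ and $\Lt=\mathbb{L}$.

\begin{corollary}
\label{cor:orth}
In the setting of Theorem~\ref{thm:main}, let $S\in\cl(\M)$, or let $\alpha>1$
and $S\in\Mp$. Then (\ref{eq:pyth}) holds, and $S\in\Lt$ only if $S=Q$. If both
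$Q$ and $S$ lie in $\cl(\M)$, then (\ref{eq:pyth}) is an equality.
\end{corollary}

\begin{IEEEproof}
The inequality was shown above, and the choice $P=S$ gives the second claim.
Fix $P\in\Lt$. By (\ref{eq:formula}), there is a finite constant $c$ with
$\Ia(P,S)=c+\Ia(Q,S)$ for all $S\in\M$. By continuity this holds on $\cl(\M)$,
and $S=Q$ gives $c=\Ia(P,Q)$.
\end{IEEEproof}

Two examples show why $v$ is allowed infinite and negative coordinates. In
both, $R$ is uniform, $k=1$, and $\hat P\in\mathbb{L}$.

\begin{example}
Let $\alpha=1/2$ and $f_1=(0,0,1)$. Then $\U$ consists of the points
$(\sqrt3,\sqrt3,t)$, at which $\Phi=2/\sqrt3+1/t_+$. The minimum over
$\bar{\U}$ is at $t=\infty$, and $Q=(1/2,1/2,0)$ lies in $\cl(\M)\setminus\M$.
\end{example}

\begin{example}
Let $\alpha=2$ and $f_1=(1,-3,-5,-6)$, as in \cite[Exs.~2 and 3]{KS2}. The
minimizer is $v=r+f_1/20=(6,2,0,-1)/20$. Its last coordinate is negative, and
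$Q=(3/4,1/4,0,0)$ lies outside $\cl(\M)$.
\end{example}

\section{Epilogue}
\label{sec:epilogue}

The different cases of the projection theorem come from the position of a
single minimizer of $\Phi$. If it is finite and positive, the projection lies
in $\M$. When $\alpha<1$, the potential keeps it positive, and the projection
can leave $\M$ only through coordinates that reach $+\infty$. This gives the
closure. When $\alpha>1$, coordinates can pass through zero, and this gives the
extension.

Identity (\ref{eq:defect}) also explains the form of that extension. It gives
the exact gap in the Pythagorean inequality, and the conditions in
Definition~\ref{def:ext} ensure the comparison $u_-\le v_-$ that makes the gap
nonnegative.

\end{document}
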